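\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}
\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\Op}{\mathop{\rm Op}\nolimits}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\begin{document}

\title{Boundary stabilization of the elasticity system\\ without the glancing parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a simpler proof of the theorem of Khenissi and Vodev on the resonances of the elasticity system outside a strictly convex body with a dissipative boundary condition. A single energy inequality for the scalar Helmholtz equation replaces both the parametrix at the glancing points and the non-trapping estimate. No diagonalization of the Neumann operator is needed. The proof also gives larger resonance-free regions and a better resolvent bound.
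\end{abstract}

\section{Introduction and statement of results}

Let ${\cal O}\subset{\bf R}^3$ be a compact body which is strictly convex, in the sense that its boundary $\Gamma$ is smooth with positive principal curvatures. We write $\Omega$ for its complement and $\nu$ for the unit normal pointing into $\Omega$. The elasticity operator and the traction on $\Gamma$ are
$$\Delta_eu=\mu_0\Delta u+(\lambda_0+\mu_0)\nabla(\nabla\cdot u),\qquad
Bu=\lambda_0(\nabla\cdot u)\nu+\mu_0\sum_{j=1}^3\nu_j(\partial_{x_j}u+\nabla u_j),$$
where
$$\mu_0>0,\qquad 3\lambda_0+2\mu_0>0.\eqno{(1.1)}$$
Let $A=A^*\ge0$ be a classical $3\times3$ pseudo-differential operator of order zero on $\Gamma$. In part of the theorem we require that, for some compact set $\Gamma_0\subset\Gamma$, some open set $\Gamma_0'\subset\Gamma_0$ and some $c,T_0>0$,
$$\langle Af,f\rangle_{L^2(\Gamma)}\ge c\|f\|^2_{L^2(\Gamma_0)},\eqno{(1.2)}$$
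$$\mbox{every geodesic segment of length $T_0$ in $\Gamma$ meets }\Gamma_0'.\eqno{(1.3)}$$
For $\Im\lambda<0$ outside a discrete set, let $u=R(\lambda)v$ be the $L^2$ solution of
$$(\Delta_e+\lambda^2)u=v\ \mbox{ in }\Omega,\qquad (B-iA)u=0\ \mbox{ on }\Gamma.\eqno{(1.4)}$$
Solutions obtained from $L^2$ solutions by analytic continuation in $\lambda$ are called outgoing. Fix $\chi\in C_0^\infty({\bf R}^3)$ equal to $1$ on ${\cal O}$. As usual, $R_\chi(\lambda)=\chi R(\lambda)\chi$ has a meromorphic continuation to ${\bf C}$, whose poles are the resonances. We prove the following

\begin{Theorem}
Assume (1.1).

(i) If (1.2) and (1.3) hold, then for every $\varepsilon>0$ there are $C_1,C_2,C'>0$ such that $R_\chi(\lambda)$ is analytic in $\{|\Im\lambda|\le C_1,\ |\Re\lambda|\ge C_2\}$, and in this region
$$\|R_\chi(\lambda)\|_{{\cal L}(L^2)}\le C'|\lambda|^{-1+\varepsilon}.\eqno{(1.5)}$$

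(ii) There are $C_0,c,C>0$ such that $R_\chi(\lambda)$ is analytic in
$\{C_0\le|\Im\lambda|\le c|\lambda|^{1/3},\ |\Re\lambda|\ge C\}$.

(iii) The strip $\{0<\Im\lambda<C_0\}$ contains infinitely many resonances.
\end{Theorem}

This contains the main result of Khenissi and Vodev \cite[Theorem 1.1]{KV}. There the region in (i) is $|\Im\lambda|\le C_1|\lambda|^{-1}$, the bound is $O(1)$, and (ii) is stated for $C_0\le\Im\lambda\le M\log|\lambda|$ with $M$ arbitrary.

The proof in \cite{KV} rests on three substantial results. The first is the parametrix of the Neumann operator through the glancing regions, built by Stefanov and Vodev \cite{SV1} for the case $A=0$. The second is the non-trapping estimate for the elastic Dirichlet problem. The third is Stefanov's microlocal diagonalization \cite{S}. We use none of them. Apart from textbook facts on elliptic boundary problems and exterior resolvents \cite{DZ,Ku}, we need only the basic semi-classical calculus \cite{Z} and classical complex analysis.

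As in \cite{KV}, the problem is moved to the boundary. After rescaling $\lambda$ and $A$ we may take $\mu_0=1$. Put $\gamma_s=1$ and $\gamma_p=\gamma=(\lambda_0+2)^{-1}\in(0,1)$. We work in
$${\cal U}=\{\Re\lambda>h_0^{-1},\ |\Im\lambda|<c_0(\Re\lambda)^{1/3}\},$$
with $h_0,c_0>0$ small, and write $\lambda=z/h$ with $|z-1|\le c_0h^{2/3}$. All estimates are for small $h$ and are uniform in $z$. Unless stated otherwise, $h=1/\Re\lambda$. Let $L=-h^2\Delta_\Gamma$ act componentwise, let $\|\cdot\|$ be the norm of $L^2(\Gamma)$, and let $\|f\|_m=\|(1+L)^{m/2}f\|$. We denote by $\Psi^m$ the $h$-pseudo-differential operators of order $m$ on $\Gamma$, and by $\sigma=|\xi|^2$ the symbol of $L$.

It is convenient to name the operators which are pseudo-differential in $\{\sigma>1\}$ and merely bounded elsewhere. We write $X\in{\cal P}^m$ if, for every $\beta\in C_0^\infty({\bf R})$ equal to $1$ near $[0,1]$,
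$$X(1-\beta(L)),\ (1-\beta(L))X\in\Psi^m,\qquad \beta(L)X\beta(L)=O(1):L^2\to L^2.$$
Such an $X$ has a principal symbol in $\{\sigma>1\}$, and $(1-\beta_1(L))X\beta(L)=O(h^\infty)$ when $\beta_1=1$ near ${\rm supp}\,\beta$. Hence ${\cal P}^m{\cal P}^{m'}\subset{\cal P}^{m+m'}$, the symbols multiply, and $[X,\beta(L)]\in h\Psi^0$. If $X\in{\cal P}^0$ is elliptic in $\{\sigma>1\}$ and $X^{-1}=O(1)$ on $L^2$, the usual parametrix shows that $X^{-1}\in{\cal P}^0$.

Let ${\cal K}(\lambda)f$ be the outgoing solution of $(\Delta_e+\lambda^2)u=0$, $u|_\Gamma=f$, and let $\Lambda(\lambda)f=B{\cal K}(\lambda)f$. Set $\varrho_j=(\sigma-\gamma_jz^2)^{1/2}$ and $d=\sigma-\varrho_s\varrho_p$. The Rayleigh function
$${\cal R}(\sigma)=4\sigma\sqrt{\sigma-1}\sqrt{\sigma-\gamma}-(2\sigma-1)^2$$
has exactly one zero $\sigma_R$ in $(1,\infty)$, and this zero is simple; we recall why in Section 3. All we need about $\Lambda$ is the following

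\begin{Theorem}
Under (1.1), ${\cal K}$ and $\Lambda$ are analytic in ${\cal U}$, and $h\Lambda\in{\cal P}^1$. Its principal symbol $n$ acts as $-\varrho_s$ on the tangent vectors orthogonal to $\xi$, and in the basis $(i\xi/|\xi|,\nu)$ of the remaining plane it is
$$-\frac1d\begin{pmatrix}z^2\varrho_p&|\xi|(z^2-2d)\\ |\xi|(z^2-2d)&z^2\varrho_s\end{pmatrix}.\eqno{(1.6)}$$
Moreover, if $\sigma_0<\sigma_R$ and $f$ lies in the spectral subspace $\{L\le\sigma_0\}$, then
$$\|f\|\le Ch^{-1/3}\|h\Lambda f\|.\eqno{(1.7)}$$
\end{Theorem}

In logarithmic regions, properties of this kind are due to \cite{SV1}, as is the reduction to two Helmholtz equations. For the symbol (1.6) see also \cite{V}. The point here is the proof, in which the glancing sets are treated by the inequality of Lemma 4.1 and the spectral theorem for $L$. That inequality is a simple form of complex scaling up to the boundary. This method was developed for scalar problems by Sj\"ostrand and Zworski \cite{SZ1,SZ2} and Harg\'e and Lebeau \cite{HL}, and extended to Robin conditions by Jin \cite{J}.

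Several other ideas are borrowed. The construction in the elliptic region is the classical one, used in \cite{SV2}. The proof of (iii) follows the Phragm\'en--Lindel\"of scheme of \cite{SV1,SV2,KV}. Multiplying a system by its cofactor matrix is a standard device (see Dencker \cite{D}). The use of defect measures follows Lebeau \cite{L}, and the interpolation giving (1.5) follows Burq \cite{B}.

\section{Proof of Theorem 1.1}

In this section we assume Theorem 1.2. Complex conjugation turns (1.4) at $-\overline\lambda$ into (1.4) at $\lambda$ with $-\overline A$ in place of $A$, where $\overline Af=\overline{A\overline f}$ satisfies the same hypotheses as $A$. It is therefore enough to work in ${\cal U}$, provided we allow both boundary conditions $(B\mp iA)u=0$. Put
$$T(\lambda)=\Lambda(\lambda)\mp iA:H^1(\Gamma)\to L^2(\Gamma).$$

Let $R_0(\lambda)$ be the free resolvent. Its kernel is a combination of $\lambda^{-2}\Phi_j$, $\Phi_j$ and derivatives of these, where $\Phi_j=e^{-i\sqrt{\gamma_j}\lambda|x-y|}/|x-y|$. For bounded $\Im\lambda$ it is polynomially bounded from $L^2_{comp}$ to $H^2_{loc}$. For $\Im\lambda<0$ and $v\in L^2_{comp}(\Omega)$, Green's formula gives
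$$\Im\langle\Lambda f,f\rangle=\Im(\lambda^2)\|{\cal K}f\|^2_{L^2(\Omega)},\eqno{(2.1)}$$
$$\int_\Omega{\cal K}f\cdot v=\int_\Gamma(\Lambda f\cdot R_0v-f\cdot BR_0v).\eqno{(2.2)}$$
Also, wherever $T$ is invertible,
$$R(\lambda)v=R_0v-{\cal K}T^{-1}(B\mp iA)R_0v.\eqno{(2.3)}$$
The last two identities continue analytically to ${\cal U}$. Parts (i) and (ii) will follow from

\begin{prop}
The operator $T(\lambda)$, $\lambda\in{\cal U}$, is Fredholm of index zero, and
$$\|T(\lambda)^{-1}\|_{{\cal L}(L^2)}\le C|\Im\lambda|^{-1}\quad\mbox{if}\quad|\Im\lambda|\ge C_0.\eqno{(2.4)}$$
Under (1.2) and (1.3) there are $c,C>0$ such that
$$\|T(\lambda)^{-1}\|_{{\cal L}(L^2)}\le C\quad\mbox{if}\quad|\Im\lambda|\le c,\ \Re\lambda\ge C.\eqno{(2.5)}$$
\end{prop}

{\it Proof.} By (1.6), the Hermitian part of $-n$ is at least $c|\xi|$ for large $|\xi|$. Indeed, the block (1.6) divided by $-|\xi|$ tends to the matrix with diagonal entries $2/(1+\gamma)$ and off-diagonal entries $-2\gamma/(1+\gamma)$. Let $\Pi$ be the spectral projector of $L$ on $[0,\ell]$. For a large fixed $\ell$, G{\aa}rding's inequality gives
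$$-\Re\langle{\cal S}f,f\rangle\ge c\|f\|_{1/2}^2,\qquad{\cal S}:=hT-\ell\Pi.\eqno{(2.6)}$$
By the Lax--Milgram lemma and ellipticity, ${\cal S}:H^1\to L^2$ is invertible, and ${\cal S}^{-1}=O(1)$ on $L^2$. So $T$ has index zero, and it suffices to prove a priori estimates.

A computation from (1.6) gives $\det n=-\varrho_sz^4{\cal R}(\sigma/z^2)/d$. Take any $\theta\in C_0^\infty((1,\infty))$ equal to $1$ near $\sigma_R$. On $[0,\infty)$ write $1-\theta=\beta+\beta_\infty$, with $\beta$ supported to the left of $\sigma_R$ and $\beta_\infty$ to the right. Apply (1.7) to $\beta(L)f$, using $[\Lambda,\beta(L)]=O(1)$, and use the ellipticity of $n$ on ${\rm supp}\,\beta_\infty$. We get
$$\|(1-\theta(L))f\|\le Ch^{2/3}(\|Tf\|+\|f\|).\eqno{(2.7)}$$
On ${\rm supp}\,\theta$ we have $\det n=(\sigma-\sigma_Rz^2)e_0$ with $e_0\ne0$. If $n^\sharp$ is the adjugate of $n$ multiplied by $\theta/e_0$, then
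$$\Op(n^\sharp)h\Lambda=(L-\sigma_Rz^2)\theta(L)+hQ,\qquad Q\in\Psi^0.\eqno{(2.8)}$$
Since $L$ is self-adjoint and $|\Im z^2|=2h|\Im\lambda|$, this implies
$$|\Im\lambda|\,\|\theta(L)f\|\le C(\|Tf\|+\|f\|).$$
Together with (2.7) and $|\Im\lambda|\le h^{-1/3}$, this proves (2.4).

Suppose that (2.5) fails. Then along some sequence
$$h\to0,\qquad\Im\lambda\to0,\qquad\|f\|=1,\qquad\|Tf\|\to0.$$
By (2.7), $f-\theta(L)f\to0$ for every $\theta$ as above. Passing to a subsequence, we obtain a probability measure $\mu$ on $\Sigma=\{\sigma=\sigma_R\}$ such that $\langle\Op(b)f,f\rangle\to\int b\,d\mu$ for all scalar $b\in C_0^\infty(T^*\Gamma)$ (see \cite[Chapter 5]{Z}). Fix $\theta$ and put $f_1=\theta(L)f$. We claim that
$$\Im\langle\Lambda(\lambda)f_1,f_1\rangle\to0.\eqno{(2.9)}$$

The operator $(\Lambda(\lambda)-\Lambda(1/h))\theta(L)$ is bounded for $|\lambda-1/h|\le1$, because $n$ is smooth in $z$. By the Schwarz lemma it is $O(|\lambda-1/h|)$. So in (2.9) we may take $\lambda=1/h$. Now $f_1$ and $\Lambda f_1$ are microlocalized in $\{\sigma>1\}$. On the other hand, for $x$ on a fixed large sphere, the kernel of $R_0$ oscillates in $y\in\Gamma$ only with frequencies $\sigma\le1$. By (2.2) and non-stationary phase, ${\cal K}f_1=O(h^\infty)$ near that sphere, together with its derivatives. Green's formula between $\Gamma$ and the sphere gives (2.9).

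The operator $[\Lambda,\theta(L)]\in\Psi^0$ vanishes microlocally near $\Sigma$, and $\Lambda f=O(1)$. Hence
$$\langle\Lambda f_1,f_1\rangle=\langle\Lambda f,f\rangle+o(1)=\pm i\langle Af,f\rangle+o(1).$$
So $\langle Af,f\rangle\to0$, whichever the sign. By (1.2), $\mu$ vanishes over $\Gamma_0'$. Moreover $Af\to0$, so $\Lambda f\to0$, and (2.8) becomes
$$(L-\sigma_R)f_1=-hQf+o(h).$$
Let $b\in C_0^\infty(T^*\Gamma)$ be real, with $\Op(b)$ self-adjoint. Since $[Q,\Op(b)]=O(h)$,
$$h^{-1}|\langle[L,\Op(b)^2]f_1,f_1\rangle|\le C\|\Op(b)f\|^2+o(1).$$
In the limit, $|\int\{\sigma,b^2\}\,d\mu|\le C\int b^2d\mu$, with $C$ independent of $b$. Apply this to $b$ composed with the geodesic flow. Gronwall's inequality then shows that the support of $\mu$ is invariant under the flow. By (1.3) it is empty, which is absurd.
\eproof

Part (ii) follows at once from (2.3) and (2.4). Under the hypotheses of (i), formulas (2.2), (2.3) and (2.5) show that $R_\chi$ is analytic and $O(|\lambda|^N)$, for some $N$, in the half-strip $|\Im\lambda|\le c$, $\Re\lambda\ge C$.

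We improve this bound on the line $\Im\lambda=-\eta$, where $0<\eta<c$ is fixed. Let $\|v\|_{L^2(\Omega)}=1$, and let $u_0$ solve the self-adjoint problem (1.4) with $A=0$. The spectral theorem and Korn's inequality give $\|u_0\|_{L^2(\Omega)}+\|h\nabla u_0\|_{L^2(\Omega)}=O(h)$. Hence $u_0|_\Gamma=O(h^{1/2})$ in $L^2(\Gamma)$. We have $R(\lambda)v=u_0+{\cal K}f$ with $Tf=\pm iAu_0|_\Gamma$. By (2.5), $f$ and $\Lambda f$ are $O(h^{1/2})$, so (2.1) gives $\|{\cal K}f\|_{L^2(\Omega)}=O(h)$. Thus $R_\chi=O_\eta(|\lambda|^{-1})$ on this line.

Put $\alpha=(N+1)/c$. In the half-strip, the modulus of $\lambda^{1+\alpha(i\lambda-\eta)}$ is comparable to $|\lambda|^{1-\alpha(\Im\lambda+\eta)}$. The product of this function with $R_\chi(\lambda)$ is bounded on $\Im\lambda=-\eta$ and on $\Im\lambda=c$. By the Phragm\'en--Lindel\"of principle it is bounded in between. Therefore $R_\chi=O(|\lambda|^{-1+2\alpha\eta})$ for $|\Im\lambda|\le\eta$, and (i) follows by taking $\eta$ small.

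To prove (iii) we take $T=\Lambda-iA$. If $Tf=0$, then $\Im\langle\Lambda f,f\rangle\ge0$. For $\Im\lambda<0$ this forces $f=0$, by (2.1). The same holds for $\lambda>0$ by the Rellich--Kupradze uniqueness theorem \cite{Ku}: an outgoing solution of the homogeneous equation with $\Im\langle Bu,u\rangle\ge0$ vanishes. Furthermore, every pole of $T^{-1}$ is a resonance. Indeed, given $g\in C^\infty(\Gamma)$, choose a smooth $w$ supported near $\Gamma$ with $w|_\Gamma=0$ and $Bw=g$. Then $T^{-1}g=-(R(\lambda)(\Delta_e+\lambda^2)w)|_\Gamma$.

Suppose that (iii) is false. In view of (2.4), $T^{-1}$ is then analytic in ${\cal U}$ for large $\Re\lambda$. We will deduce that
$$\|T(x)^{-1}\|_{{\cal L}(L^2)}\to0\quad\mbox{as}\quad x\to+\infty.\eqno{(2.10)}$$
Fix $Y\ge C_0$. For large $x$, let $h=1/x$ and $\lambda_1=x+iY$. On the range of $\Pi$, whose dimension is $m=O(h^{-2})$, consider the matrix $F(\lambda)=I+\ell\Pi{\cal S}^{-1}\Pi$. By (2.6) it is analytic, with $\|F\|\le C$, in the disc $|\lambda-\lambda_1|\le3Y$. The resolvent identity gives
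$$F^{-1}=I-\ell\Pi(hT)^{-1}\Pi,\qquad(hT)^{-1}={\cal S}^{-1}-\ell{\cal S}^{-1}\Pi F^{-1}\Pi{\cal S}^{-1}.$$
So $\log(C^m/|\det F|)$ is harmonic and non-negative in the disc. By (2.4) it is $O(m\log x)$ at the centre. By Harnack's inequality the same bound holds for $|\lambda-\lambda_1|\le2Y$. Since $\|F^{-1}\|\le\|F\|^{m-1}/|\det F|$, we obtain $\|T^{-1}\|\le e^{Cx^3}$ for $\Re\lambda=x$, $|\Im\lambda|\le Y$.

This growth allows us to apply the Phragm\'en--Lindel\"of principle to $\lambda(\lambda+a)^{-1}T(\lambda)^{-1}$ in a half-strip $|\Im\lambda|\le Y$, $\Re\lambda\ge C_Y$. By (2.4), if $a>0$ is large, this function is at most $C/Y$ on the whole boundary, with $C$ independent of $Y$. Hence the upper limit in (2.10) is at most $C/Y$. As $Y$ is arbitrary, (2.10) follows.

Now let $h\to0$ along the values for which $Le=\sigma_Re$ has a solution with $\|e\|=1$. Let $(\alpha_1,\alpha_2)$ be a unit null vector of (1.6) at $\sigma=\sigma_R$, $z=1$, and put
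$$f=\alpha_1\sigma_R^{-1/2}h\nabla_\Gamma e+\alpha_2e\nu,\qquad\|f\|=1.$$
We have $e=\theta(L)e$, and the principal symbol of the map $e\mapsto h\Lambda(1/h)f$ vanishes on $\Sigma$. Hence $h\Lambda f=Q_1(L-\sigma_R)e+O(h)=O(h)$ with $Q_1\in\Psi^0$. Thus $T(1/h)f=O(1)$, which contradicts (2.10).
\eproof

\section{Proof of Theorem 1.2}

For $j=s,p$, let $K_jf$ be the outgoing solution of $(\Delta+\gamma_j\lambda^2)w=0$, $w|_\Gamma=f$. Set
$$N_jf=h\partial_\nu K_jf|_\Gamma,\qquad\rho_j=(L-\gamma_j+ih^{2/3})^{1/2},$$
with the principal branch of the root. These operators act componentwise on vectors. In Section 4 we prove the following

\begin{prop}
The operators $K_j$ and $N_j$ are analytic in ${\cal U}$. We have $N_j\in{\cal P}^1$ and $N_p-N_s\in{\cal P}^{-1}$, with principal symbols $-\varrho_j$ and $\varrho_s-\varrho_p$. For scalar $q\in\Psi^0$,
$$\|f\|\le Ch^{-1/3}\|N_jf\|,\eqno{(3.1)}$$
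$$\|(N_j+\rho_j)f\|_{-1/2}\le Ch^{1/6}\|f\|_{1/2},\eqno{(3.2)}$$
$$\|\rho_j(N_j+\rho_j)f\|_{-3/2}+\|[N_j,q]f\|_{-1/2}\le Ch^{1/6}\|N_jf\|.\eqno{(3.3)}$$
\end{prop}

Given $\sigma_0\ge1$, call a bounded family $e$ in $L^2(\Gamma)$ localized in $[0,\sigma_0]$ if $(1-\beta(L))e=O(h^\infty)$ in $C^\infty$ whenever $\beta=1$ near $[0,\sigma_0]$. This property is preserved by ${\cal P}^m$ and by the $\rho_j$. On such families, up to $O(h^\infty)$, all the norms $\|\cdot\|_m$ are equivalent and semi-classical differential operators act as elements of $\Psi^0$. Omitting $O(h^\infty)$ terms, we therefore have for localized $e$
$$N_je=-\rho_je+o(\|e\|),\quad\rho_j^2e=-\rho_jN_je+o(\|N_je\|),\quad[N_j,q]e=o(\|N_je\|).\eqno{(3.4)}$$
Apply the first relation to $N_je$, and then use the second one and (3.1). This gives
$$N_j^2e=(L-\gamma_j)e+o(\|N_je\|).\eqno{(3.5)}$$

We first solve the Dirichlet problem. Let $\nabla_h=h\nabla_\Gamma$, regarded as a vector of three tangential derivatives, and put
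$$G\varphi=\nabla_h\varphi+\nu N_p\varphi,\qquad D_jf=\nabla_h\cdot f+\nu\cdot N_jf.$$
These are the boundary values of $h\nabla K_p\varphi$ and $h\nabla\cdot K_jf$. As $h\nabla K_p\varphi=K_pG\varphi$, we have $D_pG=-\gamma z^2$. Hence
$$D:=D_sG=-\gamma z^2+\nu\cdot(N_s-N_p)G\in{\cal P}^0,$$
with principal symbol $-d$. On localized functions, (3.4) and $\nu\cdot\nabla_h=0$ give $D=\rho_s\rho_p-L+o(1)$. At high frequencies the same follows from the symbol. So this relation holds in ${\cal L}(L^2)$.

For $\sigma<\gamma_j$ read $\sqrt{\sigma-\gamma_j}$ as $i\sqrt{\gamma_j-\sigma}$, which is the limit of $\rho_j$ as $h\to0$. The real part of $\sigma-\sqrt{\sigma-1}\sqrt{\sigma-\gamma}$ is positive on $[0,\infty)$ and tends to $(1+\gamma)/2$ at infinity. Thus $D$ is invertible and $D^{-1}\in{\cal P}^0$. Given $f$, set
$$\varphi=D^{-1}D_sf,\qquad w=f-G\varphi,\qquad u=h\nabla K_p\varphi+K_sw.$$
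Then $D_sw=0$. So $\nabla\cdot K_sw$ is an outgoing solution which vanishes on $\Gamma$, and hence vanishes identically. It follows that $u={\cal K}f$, which is therefore analytic in ${\cal U}$.

Separating the normal derivatives in $B$, we find
$$hBu=h\partial_\nu u+{\cal M}f+(\lambda_0+1)(h\nabla\cdot u)\nu,\qquad{\cal M}f=\sum_j\nu_j\nabla_hf_j-(\nabla_h\cdot f)\nu.$$
Since $h\nabla\cdot u=-\gamma z^2\varphi$ on $\Gamma$, this gives
$$\begin{aligned}h\Lambda f&=N_pG\varphi+N_sw+{\cal M}f-(1-\gamma)z^2\varphi\nu\\
&=(N_s+{\cal M})f+\left((N_p-N_s)G-(1-\gamma)z^2\nu\right)D^{-1}D_sf.\end{aligned}\eqno{(3.6)}$$
Hence $h\Lambda\in{\cal P}^1$. On the tangent vectors orthogonal to $\xi$, only $N_s$ contributes to the symbol. In the basis $(i\xi/|\xi|,\nu)$, using $(1-\gamma)z^2=\varrho_p^2-\varrho_s^2$, the symbol is
$$\begin{pmatrix}-\varrho_s&|\xi|\\|\xi|&-\varrho_s\end{pmatrix}+\frac{\varrho_s-\varrho_p}{d}\begin{pmatrix}|\xi|\\\varrho_s\end{pmatrix}\begin{pmatrix}|\xi|&\varrho_s\end{pmatrix},$$
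which equals (1.6).

Next we locate the zeros of ${\cal R}$ in $[0,\infty)$. For $\sigma>1$ and $x=1/\sigma$, squaring turns ${\cal R}=0$ into
$$x^3-8x^2+(24-16\gamma)x-16(1-\gamma)=0.$$
This cubic is strictly concave on $[0,1]$, negative at $0$ and positive at $1$. This gives the unique simple zero $\sigma_R$. We have ${\cal R}(1)=-1$, and $\Im{\cal R}>0$ on $(\gamma,1)$. On $[0,\gamma]$ both terms of ${\cal R}$ are non-positive, and they vanish together only if $\sigma=\gamma=1/2$. So ${\cal R}\ne0$ on $[0,\sigma_R)$, except at $\sigma=1/2$ when $\gamma=1/2$, that is, when $\lambda_0=0$.

It remains to prove (1.7). We may suppose that $\sigma_0\ge1$ and $\|f\|=1$. All the functions below are then localized in $[0,\sigma_0]$. Set
$$a=N_p\varphi,\quad\psi=\nu\cdot w,\quad b=N_s\psi,\quad E=2L-1,\quad X=\|a\|+\|N_sw\|.$$
By (3.1),
$$1\le C(\|\varphi\|+\|w\|)\le Ch^{-1/3}X.$$
So it suffices to show that $X\le C\|h\Lambda f\|$. Note also that any term $O(h^{2/3})$ is $o(X)$. We write $g_1\approx g_2$ if $\|g_1-g_2\|\le C\|h\Lambda f\|+o(X)$. Our goal is $a\approx0$ and $N_sw\approx0$.

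By (3.4) and $D_sw=0$, we have $\|b\|\le CX$ and $b\approx\nu\cdot N_sw=-\nabla_h\cdot w$. By (3.4) and (3.5),
$$N_pG\varphi\approx\nabla_ha+\nu(L-\gamma)\varphi,\qquad{\cal M}f\approx\nabla_h(a+\psi)+\nu(L\varphi+b).$$
Thus (3.6) reads
$$\nabla_h(2a+\psi)+N_sw+\nu(E\varphi+b)\approx0.\eqno{(3.7)}$$
Take the normal component and the tangential divergence of (3.7). Since $\nabla_h\cdot N_sw\approx-N_s^2\psi\approx-(L-1)\psi$, we get
$$E\varphi+2b\approx0,\qquad2La+E\psi\approx0.\eqno{(3.8)}$$
Eliminating $\psi$ gives
$$E^2\varphi\approx-2N_sE\psi\approx4N_sLa\approx-4L\rho_sa.\eqno{(3.9)}$$

If $\gamma\ne1/2$, insert $a=-\rho_p\varphi+o(\|\varphi\|)$ in (3.9). This gives ${\cal R}(L)\varphi\approx o(\|\varphi\|)$, whence $\varphi\approx0$.

If $\gamma=1/2$, then $E\varphi\approx2\rho_p^2\varphi\approx-2\rho_pa$, and (3.9) becomes $(4L\rho_s-2E\rho_p)a\approx0$. As $h\to0$, this function of $L$ tends to ${\cal R}(\sigma)/\sqrt{\sigma-1/2}$, which has no zero in $[0,\sigma_R)$.

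In both cases $a\approx0$ and $E\varphi\approx0$. By (3.8), $E\psi\approx0$ and $N_s\psi\approx0$. The second relation gives $\rho_s\psi\approx o(\|\psi\|)$. As $2\sigma-1$ and $\sigma-1$ have no common zero, $\psi\approx0$. Finally, (3.7) gives $N_sw\approx0$.
\eproof

\section{Proof of Proposition 3.1}

We drop the index from $K_j$, $N_j$, $\rho_j$, $\varrho_j$, and put $\kappa=\sqrt{\gamma_j}\,z$. The operator $K$ is meromorphic in $\lambda$, and at first we keep away from its poles. Parametrize $\Omega$ by $x=y+r\nu(y)$, $y\in\Gamma$, $r>0$. Let $S=d\nu>0$ be the shape operator and $J=\det(1+rS)$. For $f\in C^\infty(\Gamma)$, the function $W_f=J^{1/2}Kf$ solves $PW_f=0$, where
$$P=-h^2\partial_r^2+L_r-\kappa^2+h^2V,\qquad L_r=-h^2{\rm div}_\Gamma(1+rS)^{-2}\nabla_\Gamma,$$
$$V=J^{-1/2}\left(\partial_r^2+{\rm div}_\Gamma(1+rS)^{-2}\nabla_\Gamma\right)J^{1/2}.$$
Its Cauchy data are $f$ and $\widetilde Nf:=Nf+\frac h2({\rm tr}\,S)f$.

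Green's representation writes $Kf$ as an integral over $y'\in\Gamma$ of $e^{-i\kappa\delta/h}/\delta$ and its normal derivative, where
$$\delta^2=|x-y'|^2=|y-y'|^2+2r\,\nu(y)\cdot(y-y')+r^2.$$
By convexity $\nu(y)\cdot(y-y')\ge0$, so $\Re(\delta^2/r)\ge\Re r$ whenever $\Re r>0$. Therefore $W_f$ extends holomorphically to $\Re r>0$. From now on we restrict it to the ray
$$r=e^{-i\pi/4}t,\qquad t\ge0.$$
On this ray $-h^2\partial_r^2=-ih^2\partial_t^2$, and $V$ is bounded. Since $\delta=r+O(1)$, the function $W_f$ and its derivatives decay exponentially as $t\to\infty$.

Moreover, $W_f$ is smooth up to $t=0$, with the same Cauchy data. To see this, note that each $y$-derivative of $W_f$ is $O(|r|^{-m})$, for some $m$, as $r\to0$ in $|\arg r|\le\pi/3$. Subtract its Taylor polynomial of degree $M$ at $r=+0$. The difference is $O(r^M)$ for $r>0$. By the three lines theorem in the variable $\log r$, it is $O(|r|^{M(1-3|\arg r|/\pi)-m})$ in the sector. Since $M$ is arbitrary, Cauchy's inequalities give the claim.

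Put $[W]^2=\|W\|^2+(1+t)^{-2}\|\nabla_hW\|^2$. The positivity of the curvature enters through the following

\begin{lemma}
If $c_0$ and $h$ are small, every smooth and exponentially decaying $W$ satisfies
$$\int_0^\infty\left(\|h\partial_tW\|^2+h^{2/3}[W]^2\right)dt\le C\int_0^\infty|\langle PW,W\rangle|\,dt+Ch|\langle h\partial_tW(0),W(0)\rangle|.\eqno{(4.1)}$$
\end{lemma}

{\it Proof.} Let $t_*=\min(t,1)$ and $\omega=1-i\epsilon(t_*-\epsilon h^{2/3})$. Since $S>0$, the eigenvalues $g$ of $(1+rS)^{-2}$ satisfy $|g|\ge c(1+t)^{-2}$ and $ct_*\le\arg g\le\pi/2$. So for small $\epsilon$,
$$\Im(i\omega)=1,\qquad\Im(\omega g)\ge\epsilon^2h^{2/3}|g|,\qquad\Im(-\omega\kappa^2)\ge c\epsilon t_*-C(\epsilon^2+c_0)h^{2/3}.$$
Integrate by parts in $\Im\int\omega\langle PW,W\rangle\,dt$. We find that the right-hand side of (4.1) controls
$$\int_0^\infty\Big(\|h\partial_tW\|^2+c\epsilon t_*\|W\|^2+c\epsilon^2h^{2/3}(1+t)^{-2}\|\nabla_hW\|^2$$
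$$-C(\epsilon^2+c_0)h^{2/3}\|W\|^2-Ch\|h\partial_tW\|\,\|W\|-Ch^2\|W\|^2\Big)dt.$$
Poincar\'e's inequality on $[0,2h^{2/3}]$ gives
$$h^{2/3}\int_0^\infty\|W\|^2dt\le C\int_0^\infty\left(\|h\partial_tW\|^2+t_*\|W\|^2\right)dt.$$
So the negative terms are absorbed if $\epsilon$, $c_0$ and $h$ are chosen small, in this order.
\eproof

Set $I(f)^2=\int_0^\infty[W_f]^2dt$. We have $h\|f\|^2\le2\int\|h\partial_tW_f\|\,\|W_f\|\,dt$, so the left-hand side of (4.1) for $W_f$ is at least $h^{4/3}\|f\|^2$. This absorbs the error caused by $\widetilde N-N=O(h)$, and we obtain
$$h^{1/3}\|f\|^2+h^{-1/3}I(f)^2\le C|\langle Nf,f\rangle|.\eqno{(4.2)}$$
This gives (3.1), and then $I(f)\le C\|Nf\|$.

To compare $N$ with $-\rho$, write $PW_f=0$ as $(h^2\partial_r^2-\rho^2)W_f=Z$. Here
$$\|Z\|_{-1}\le C(t+h^{2/3})(1+t)[W_f].$$
Integrating the derivative of $e^{-r\rho/h}(h\partial_r+\rho)W_f$ along the ray, we get
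$$(\widetilde N+\rho)f=-h^{-1}\int e^{-r\rho/h}Z\,dr.$$
On each eigenspace of $L$, $\rho$ is a number with $0<\arg\rho<\pi/2$ and $|\rho|\ge h^{1/3}$. Hence $\Re(r\rho)\ge t|\rho|/\sqrt2$ and
$$\int_0^\infty(t+h^{2/3})^2(1+t)^2|e^{-r\rho/h}|^2dt\le Ch^{7/3}|\rho|^{-1}.$$
The Cauchy--Schwarz inequality on each eigenspace yields
$$\big\|\,|\rho|^{1/2}(\widetilde N+\rho)f\big\|_{-1}\le Ch^{1/6}I(f).\eqno{(4.3)}$$
Since $I(f)\le C\|Nf\|$ and $|\rho|\le C(1+L)^{1/2}$, this proves the first bound in (3.3). Since $|\rho|\ge ch^{1/3}(1+L)^{1/2}$, (4.2) and (4.3) also give
$$\|(\widetilde N+\rho)f\|_{-1/2}\le CI(f)\le Ch^{1/6}\|Nf\|_{-1/2}^{1/2}\|f\|_{1/2}^{1/2}.$$
It follows that $\|Nf\|_{-1/2}\le C\|f\|_{1/2}$. This in turn gives $I(f)\le Ch^{1/6}\|f\|_{1/2}$ and (3.2). Being uniformly bounded, $N$ has no poles in ${\cal U}$. By Green's representation, neither has $K$.

Let $(\cdot,\cdot)$ be the bilinear pairing on $\Gamma$. Green's formula on the ray shows that $\widetilde N$ is symmetric for this pairing, and that
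$$h([q,\widetilde N]f,f')=\int([P,q]W_f,W_{f'})\,dr.$$
We have $\|[P,q]W\|\le Ch[W]$. So the right-hand side is at most
$$ChI(f)I(f')\le Ch^{7/6}\|Nf\|\,\|f'\|_{1/2}.$$
Together with (3.1), this proves the second bound in (3.3).

Finally we treat the elliptic region. Let $\beta\in C_0^\infty({\bf R})$ equal $1$ near $[0,1]$. Put $\tau=r/h$ and expand the coefficients of $P$ in powers of $h\tau$. We seek an operator $U(\tau)$ with $U(0)=1-\beta(L)$ and $PU\sim0$, whose symbol in local coordinates is
$$e^{-\tau\varrho}\sum_{l\ge0}h^lu_l(\tau,y,\xi),$$
with $u_l$ polynomial in $\tau$. Then $u_l(0)$ is prescribed, $u_0=1-\beta(\sigma)$, and $(\partial_\tau^2-2\varrho\partial_\tau)u_l$ is a polynomial determined by $u_0,\dots,u_{l-1}$. This fixes $u_l$, because $|\varrho|\ge c\langle\xi\rangle$ on ${\rm supp}(1-\beta)$. Count $\tau$ as having order $-1$ in $\xi$. By induction, $u_l$ has order $-l$. Moreover, $\partial u_l/\partial(\kappa^2)$ has order $-l-2$, because $\kappa$ enters only through $\varrho=(\sigma-\kappa^2)^{1/2}$.

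Sum the series asymptotically and cut off to $t\le1$. Then $W=W_{(1-\beta(L))f}-Uf$ vanishes at $t=0$. If $f$ is bounded in some Sobolev space, $PW=O(h^\infty)$ in $C^\infty$. By (4.1), $W=O(h^\infty)$ in $L^2$. The operator $e^{-i\pi/4}P$ is strongly elliptic, so regularity for the Dirichlet problem gives $W=O(h^\infty)$ in $C^\infty$ near $t=0$. Hence
$$\widetilde N(1-\beta(L))=\partial_\tau U(0)+O(h^\infty)\in\Psi^1,$$
with principal symbol $-(1-\beta)\varrho$. Integrating in $\kappa^2$ from $z^2$ to $\gamma z^2$ shows that $(N_p-N_s)(1-\beta(L))\in\Psi^{-1}$, with principal symbol $(1-\beta)(\varrho_s-\varrho_p)$. By the symmetry of $N$, the same holds with $1-\beta(L)$ on the left. The operator $\beta(L)N\beta(L)$ is bounded by (3.2). This completes the proof.
\eproof

\end{document}
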